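\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\SCD}{SCD}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\bad}{bad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
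\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Slicely countably determined spaces and $\pi$-bases of the weak topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a Banach space is slicely countably determined (SCD) if and only if each of its bounded subsets has a countable $\pi$-base for the weak topology. This solves a problem of Avil\'es, Kadets, Mart\'in, Mer\'i, and Shepelska, and shows that being an SCD space depends only on the topological space $(B_X,w)$. For an arbitrary Banach space $X$, we show that all separable subspaces are SCD exactly when the duality between $X$ and $X^*$ is jointly quasi-continuous on products of bounded sets. This gives a non-separable form of the property which covers both the Radon--Nikod\'ym property and Asplund spaces. For a single set the first equivalence fails: we exhibit an SCD unit ball without a countable weak $\pi$-base. Finally, we prove that the SCD property is determined by subspaces with a Schauder basis, and that every space with the Daugavet property has a subspace with a basis and the Daugavet property.
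\end{abstract}

\maketitle

\section{Introduction}

Separable spaces with the Radon--Nikod\'ym property (RNP) and separable Asplund spaces are well behaved for rather different reasons. In the former, bounded sets have slices of small diameter. In the latter, the weak topology of bounded sets is second countable.

A.~Avil\'es, V.~Kadets, M.~Mart\'in, J.~Mer\'i, and V.~Shepelska \cite{AKMMS} isolated a property common to both classes. A bounded convex set $A$ is \emph{slicely countably determined} (\emph{SCD}) if it has countably many slices such that every slice of $A$ contains one of them. A Banach space is \emph{SCD} if all its bounded convex subsets are. Separable strongly regular spaces and separable spaces without copies of $\ell_1$ are SCD. Spaces with the \emph{Daugavet property} are not; these are the spaces on which every rank-one operator $T$ satisfies
\begin{equation}\label{DE}\tag{DE}
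\|\Id+T\|=1+\|T\|.
\end{equation}

The SCD property has a natural topological companion. A \emph{$\pi$-base} of a topological space is a family of non-empty open sets such that every non-empty open set contains a member of the family. A bounded convex set with a countable $\pi$-base for the weak topology is SCD. This is how spaces without $\ell_1$ were shown to be SCD in \cite{AKMMS}, using a theorem of Todor\v{c}evi\'c on Rosenthal compacta \cite{Tod}. The converse was posed as a problem in \cite[Section~7]{AKMMS}, both for sets and for spaces: \emph{does every SCD set, or at least every bounded convex subset of an SCD space, have a countable weak $\pi$-base?} Positive answers were obtained there for some classes of spaces, including $c_0(\ell_1)$ and $\ell_1(c_0)$. Recently, L\~oo and Perreau \cite{LP} found a non-convex set which has no countable weak $\pi$-base although its convex hull is SCD. Their set lies in a space which is not SCD, and they record the convex case as open. See also \cite{RR} for related recent work.

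A pointwise theory was developed by Langemets, L\~oo, Mart\'in, and Rueda Zoca \cite{LLMR}, with non-separable spaces in mind. They left two questions open at the ends of their Subsections~2.1 and~2.2. The first is whether every SCD point has a countable local $\pi$-base. The second asks for a non-separable version of the SCD property which covers Asplund spaces. SCD points do not provide one, since the unit ball of $c_0(I)$ has none when $I$ is uncountable.

The purpose of this paper is to answer all these questions. The main result is that, for spaces, slice determination and the existence of countable $\pi$-bases are the same thing, even when non-convex sets are allowed.

Let us describe the results section by section. In Section~\ref{sec:obs} we introduce \emph{obstructions}, which are sets of tuples of functionals witnessing the absence of a countable local $\pi$-base (see Proposition~\ref{prop:obs}). We also give an elementary example of an SCD unit ball in which the origin has no countable local $\pi$-base (see Example~\ref{ex:ball}). This settles the problem for sets, and the first question of \cite{LLMR}, in the negative.

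Section~\ref{sec:main} contains the main result (see Theorem~\ref{thm:main}). For a bounded convex set $M$, it states that the following are equivalent: all separable convex subsets of $M$ are SCD; every subset of $M$ has a weak $\pi$-base no larger than its density character; the map $(x,f)\mapsto f(x)$ is quasi-continuous on the product of any subset of $M$ and any bounded subset of $X^*$. The difficulty is one of signs. The lack of a $\pi$-base only provides functionals which are large in \emph{modulus} on a dense set, and such values may cancel in convex combinations. We remove the cancellation by averaging many small perturbations, arranged along a tree so that two branches interfere at one level at most. Our model for passing from two signs to one is the relation between the set $\Sigma$ and its positive part in the binary tree space of \cite{LP}.

In Section~\ref{sec:basis} we show that the SCD property is determined by subspaces with a Schauder basis (see Theorem~\ref{thm:basis}). Questions of this type go back to Bourgain \cite{Bou}, who proved that the RNP is determined by subspaces with a finite-dimensional decomposition; see also \cite{LS}.

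Section~\ref{sec:app} collects applications. Being an SCD space is a topological invariant of the weak unit ball (see Corollary~\ref{cor:top}). Quasi-continuity of the duality is a non-separable SCD property of the kind requested in \cite{LLMR} (see Corollary~\ref{cor:nonsep} and Theorem~\ref{thm:DE}). Lastly, every space with the Daugavet property has a subspace with a basis and the Daugavet property (see Theorem~\ref{thm:daugbasis}).

We close the introduction by fixing notation. Banach spaces are real or complex, and $B_X$, $S_X$ are the closed unit ball and the unit sphere of $X$. Subsets of $X$ carry the relative weak topology, and subsets of $(X^*)^k$ carry the relative product of the weak$^*$ topologies. The words open, dense, and neighbourhood refer to these topologies unless the norm is mentioned. A \emph{slice} of $A$ is a non-empty intersection of $A$ with an open half-space. We write $\dens(A)$ for the least infinite cardinal $\kappa$ such that $A$ has a norm-dense subset of cardinality at most $\kappa$. A \emph{local $\pi$-base} at $a\in A$ is a family of non-empty open subsets of $A$ such that every neighbourhood of $a$ contains one of them.

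Let $A$ be bounded and convex. A point $a\in A$ is an \emph{SCD point}, written $a\in\SCD(A)$, if there are slices $S_n$ of $A$ such that $a\in\overline{\conv}\{x_n\colon n\in\N\}$ for every choice of $x_n\in S_n$. We use two facts from \cite[Propositions~2.3 and~2.13, Lemma~2.8]{LLMR}.
\begin{enumerate}[label=(F\arabic*)]
\item $a\in\SCD(A)$ if and only if there are countably many non-empty open subsets of $A$ such that every slice containing $a$ contains one of them.
\item If $A$ is separable, then $A$ is SCD if and only if $\SCD(A)=A$.
\end{enumerate}

Following Kempisty \cite{Kem}, a scalar function $\varphi$ on a topological space is \emph{quasi-continuous} if, for every point $p$, every neighbourhood $O$ of $p$, and every $\eps>0$, there is a non-empty open subset of $O$ on which $|\varphi-\varphi(p)|\leq\eps$.

\section{Obstructions}\label{sec:obs}

\subsection{Definition and first properties}
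For $t=(t_1,\dots,t_k)\in(X^*)^k$ and $x\in X$, we write
\[
t[x]:=\max_{1\leq i\leq k}\re t_i(x).
\]

\begin{definition}
Let $A\subseteq X$ be bounded and $a\in A$. An \emph{obstruction of order $k$} for $A$ at $a$ is a non-empty set $K\subseteq(B_{X^*})^k$ such that, for some $\eps>0$, the set
\[
\{(x,t)\in A\times K\colon t[x-a]>\eps\}
\]
is dense in $A\times K$. We call $\eps$ a \emph{constant} of the obstruction.
\end{definition}

The Daugavet property supplies the extreme case. The following is a variant of the characterizations in \cite[Section~4]{AKMMS}.

\begin{example}\label{ex:daug}
{\slshape If $X$ has the Daugavet property, then $B_{X^*}$ is an obstruction of order one for $B_X$ at $0$, with any constant $\eps<1$.}
\end{example}

\begin{proof}
Let $U\subseteq B_X$ and $V\subseteq B_{X^*}$ be non-empty and open. By Bourgain's lemma \cite[Lemma~II.1]{GGMS}, $U$ contains a convex combination $\sum_{i=1}^n\lambda_iS_i$ of slices. Likewise, $V$ contains a convex combination $\sum_{j=1}^m\mu_jT_j$ of sets $T_j=\{f\in B_{X^*}\colon\re f(y_j)>1-\eta\}$, where $y_j\in S_X$ and $0<\eta<1-\eps$.

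By \cite[Lemma~2.8]{KSSW}, given a finite-dimensional subspace $E$ and $\delta>0$, every slice of $B_X$ contains a point $x$ with $\|e+x\|\geq(1-\delta)(\|e\|+1)$ for all $e\in E$. Applying this $n$ times, we find $x_i\in S_i$ with $\|y_j+x_1+\dots+x_n\|>n+1-\eta$ for all $j$. Let $f_j\in S_{X^*}$ norm this vector. Then $f_j\in T_j$ and $\re f_j(x_i)>1-\eta$ for all $i$. Hence $x=\sum\lambda_ix_i\in U$ and $f=\sum\mu_jf_j\in V$ satisfy $\re f(x)>\eps$.
\end{proof}

Obstructions detect local $\pi$-bases, and those of order one detect SCD points.

\begin{proposition}\label{prop:obs}
Let $A\subseteq X$ be bounded and $a\in A$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If there is an obstruction for $A$ at $a$, then there is no countable local $\pi$-base at $a$. If it has order one and $A$ is convex, then $a\notin\SCD(A)$.
\item If there is no local $\pi$-base at $a$ of cardinality at most $\dens(A)$, then there is an obstruction for $A$ at $a$.
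\item If $A$ is convex and separable and $a\notin\SCD(A)$, then there is an obstruction of order one for $A$ at $a$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a). Let $K$ be an obstruction with constant $\eps$, and let $U_1,U_2,\dots$ be non-empty open subsets of $A$. By density, we can choose inductively $x_n\in U_n$ and non-empty open sets $K\supseteq V_1\supseteq V_2\supseteq\cdots$ such that $t[x_n-a]>\eps$ for all $t\in V_n$. By compactness, there is $t\in(B_{X^*})^k$ in the closure of every $V_n$. Then $t[x_n-a]\geq\eps$ for all $n$. So the neighbourhood $\{x\in A\colon t[x-a]<\eps\}$ of $a$ contains no $U_n$. If $k=1$ this neighbourhood is a slice, and (F1) applies.

(b) and (c). Put $\kappa=\dens(A)$. In this proof, a \emph{family} is a collection of at most $\kappa$ non-empty open subsets of $A$. For a family $\mathcal U$ and $k,m\in\N$, let
\[
K_{k,m}(\mathcal U)=\bigl\{t\in(B_{X^*})^k\colon\text{each $U\in\mathcal U$ contains some $x$ with $t[x-a]>1/m$}\bigr\}.
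\]
This set decreases when $\mathcal U$ grows.

Every neighbourhood of $a$ contains a set of the form $\{x\in A\colon t[x-a]\leq1/m\}$. So, if for each $(k,m)$ some family made $K_{k,m}$ empty, the union of these families would be a local $\pi$-base at $a$. In case (b), we can therefore fix $k$ and $m$ such that $K(\mathcal U):=K_{k,m}(\mathcal U)$ is non-empty for every family $\mathcal U$. Every slice containing $a$ contains a set of the above form with $k=1$. Hence, by (F1), in case (c) we can do the same with $k=1$.

By compactness, $K:=\bigcap_{\mathcal U}\overline{K(\mathcal U)}$ is non-empty. We show that it is an obstruction. Let $U\subseteq A$ be non-empty and open, and let $V$ be a closed neighbourhood in $(B_{X^*})^k$ of some point of $K$. Take a norm-dense set $Q\subseteq U$ of cardinality at most $\kappa$. We claim that there is $q\in Q$ such that
\[
N(q,\mathcal U):=\{t\in V\cap K(\mathcal U)\colon t[q-a]>1/m\}
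\]
is non-empty for every family $\mathcal U$.

Otherwise, choose for each $q\in Q$ a family $\mathcal U_q$ with $N(q,\mathcal U_q)=\emptyset$, and put $\mathcal U=\{U\}\cup\bigcup_q\mathcal U_q$. There is $t\in V\cap K(\mathcal U)$. Since $U\in\mathcal U$, we have $t[x-a]>1/m$ for some $x\in U$, hence $t[q-a]>1/m$ for some $q\in Q$. Then $t\in N(q,\mathcal U_q)$, which is absurd.

For the point $q$ of the claim, compactness gives $t\in\bigcap_{\mathcal U}\overline{N(q,\mathcal U)}$. Then $t\in V\cap K$ and $t[q-a]\geq1/m$. Thus $K$ is an obstruction with constant $1/(2m)$.
\end{proof}

\subsection{An SCD unit ball without a countable $\pi$-base}
For a given convex set, the order of an obstruction cannot always be reduced to one. The idea of generating a copy of a Daugavet ball by denting points, with the help of extra coordinates, comes from \cite{KPW}.

\begin{example}\label{ex:ball}
{\slshape The real space $C[0,1]\oplus\R^2$ has an equivalent norm whose unit ball $B$ is SCD, but has no countable local $\pi$-base at $0$.}
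\end{example}

\begin{proof}
Put $Y=C[0,1]$ and let $(y_n)$ be norm-dense in $B_Y$. Consider the points
\[
p_n=\bigl(\cos\tfrac1n,\sin\tfrac1n\bigr),\qquad q_n=\bigl(-\sin\tfrac1n,\cos\tfrac1n\bigr)
\]
of the unit circle. Let $B$ be the closed convex hull of $G=\{\pm(y_n,p_n),\pm(y_n,q_n)\colon n\in\N\}$.

The points $\pm p_n,\pm q_n$ are distinct and form a discrete set. So, for $(y,p)\in G$, the functional $(u,v)\mapsto\langle p,v\rangle$ takes the value $1$ at $(y,p)$, and its supremum on the rest of $G$ is less than $1$. Hence every point of $G$ is a denting point of $B$. Taking slices of diameter at most $1/m$ around each point of $G$, for all $m$, we see that $B$ is SCD.

Let $Q=\{(\alpha,\beta)\colon|\alpha|+|\beta|<1\}$. Every tail of $(y_n)$ is norm-dense in $B_Y$, while $p_n\to(1,0)$ and $q_n\to(0,1)$. Therefore $B_Y\times Q\subseteq B\subseteq B_Y\times\R^2$. It follows that $B$ is the unit ball of an equivalent norm, and that $B_Y\times Q$ is open in $B$. Suppose that $B$ had a countable local $\pi$-base at $0$. Its members contained in $B_Y\times Q$ would project onto a countable local $\pi$-base of $B_Y$ at $0$. Since $Y$ has the Daugavet property, this contradicts Example~\ref{ex:daug} and Proposition~\ref{prop:obs}(a).
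\end{proof}

\section{$\pi$-bases in SCD spaces}\label{sec:main}

We can now state the main result of the paper.

\begin{theorem}\label{thm:main}
Let $M$ be a bounded convex subset of a Banach space $X$. The following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every separable convex subset of $M$ is SCD;
\item every subset $A$ of $M$ has a weak $\pi$-base of cardinality at most $\dens(A)$;
\item for every $A\subseteq M$ and every bounded $K\subseteq X^*$, the map $(x,f)\mapsto f(x)$ is quasi-continuous on $(A,w)\times(K,w^*)$;
\item no subset of $M$ has an obstruction at any of its points.
\end{enumerate}
\end{theorem}

The substance of the theorem lies in the following statement. Example~\ref{ex:ball} shows that one cannot simply take $C=\conv(A)$ in it.

\begin{proposition}\label{prop:key}
If a bounded set $A$ has an obstruction at some point, then there is a separable convex set $C\subseteq\conv(A)$ which is not SCD.
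\end{proposition}

We need three lemmata. After scaling, we assume that $A\subseteq B_X$. We fix an obstruction $K\subseteq(B_{X^*})^k$ for $A$ at $a$ with constant $\eps$, and note that $\eps<2$. The first lemma singles out one coordinate of $K$.

\begin{lemma}\label{lem:colour}
There are an index $i\leq k$ and open sets $U\subseteq A$ and $V\subseteq K$ such that
\[
L:=\{(x,t)\in U\times V\colon t[x-a]<\eps/2\}
\]
is non-empty and is contained in the closure of
\[
H:=\{(x,t)\in U\times V\colon\re t_i(x-a)>\eps\}.
\]
\end{lemma}

\begin{proof}
Let $P_j$ be the closure in $A\times K$ of $\{(x,t)\colon\re t_j(x-a)>\eps\}$. The sets $P_1,\dots,P_k$ cover $A\times K$. There are pairs with $t[x-a]<\eps/2$, for instance those with $x=a$. Choose such a pair for which the set $I$ of indices $j$ with $(x,t)\in P_j$ has the least possible cardinality. Let $U\times V$ be an open neighbourhood of this pair which misses $P_j$ for every $j\notin I$. By minimality, every element of $L$ lies in $P_j$ for every $j\in I$. So any $i\in I$ works.
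\end{proof}

We keep $i$, $U$, and $V$ fixed, and call the elements of $L$ \emph{low} and those of $H$ \emph{high}. The function $h(x,t):=\re t_i(x-a)$ is affine in $x$ and satisfies
\begin{equation}\label{eq:h}
|h|\leq2\ \text{ on }U\times V,\qquad h<\eps/2\ \text{ on }L,\qquad h>\eps\ \text{ on }H.
\end{equation}

Let $x,x'\in U$ and $E\subseteq V$. We say that $x'$ \emph{imitates $x$ on $E$} if, for all $t\in E$, the pair $(x',t)$ is low whenever $(x,t)$ is low, and is high whenever $(x,t)$ is high. We define symmetrically what it means for $t'\in V$ to imitate $t\in V$ on a set $D\subseteq U$. Imitation on a given set is transitive. All sections of $L$ and $H$ are open, so the imitators of an element on a finite set form a neighbourhood of that element.

\begin{lemma}\label{lem:move}
Let $(x,t)$ be low, let $D\subseteq U$ and $E\subseteq V$ be finite, and let $\delta>0$. Then there are finitely many high pairs $(x^j,t^j)$ such that each $x^j$ imitates $x$ on $E$, each $t^j$ imitates $t$ on $D$, and $\dist(x,\conv\{x^j\})\leq\delta$.
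\end{lemma}

\begin{proof}
The pair $(x,t)$ lies in the closure of the set of high pairs with the two imitation properties. Hence $x$ lies in the weak closure of the set of their first coordinates, and Mazur's theorem applies.
\end{proof}

Lemma~\ref{lem:move} gives no information about the pairs $(x^j,t^l)$ with $j\neq l$. The next lemma repairs this, up to a small error, by replacing points with averages. Let $\mathcal P$ be the set of finitely supported probability measures on $U$, and let $\bary(\mu)\in\conv(A)$ be the barycentre of $\mu\in\mathcal P$. For $t\in V$, put
\[
\hi(\mu,t)=\mu\{x\colon(x,t)\in H\},\qquad\bad(\mu,t)=\mu\{x\colon(x,t)\notin L\cup H\}.
\]
If $s$ imitates $t$ on the support of $\mu$, then
\begin{equation}\label{eq:mono}
\hi(\mu,s)\geq\hi(\mu,t)\quad\text{and}\quad\bad(\mu,s)\leq\bad(\mu,t).
\end{equation}

\begin{lemma}\label{lem:tree}
Let $\mu\in\mathcal P$, $t\in V$, and $\delta>0$. Let $D\subseteq U$ and $E\subseteq V$ be finite sets which contain the support of $\mu$ and the element $t$, respectively. Then there are finitely many pairs $(\nu_j,s^j)\in\mathcal P\times V$ such that, for all $j$ and $l$,
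\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dist\bigl(\bary(\mu),\conv\{\bary(\nu_j)\}_j\bigr)\leq\delta$;
\item $s^j$ imitates $t$ on $D$;
\item $\bad(\nu_j,s)\leq\bad(\mu,s)$ for every $s\in E$;
\item $\hi(\nu_j,s^j)\geq1-\bad(\mu,t)$;
\item $\bad(\nu_j,s^l)\leq\bad(\mu,t)+\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Allowing repetitions, write $\mu=\sum_{r=1}^R\lambda_r\mathbf{1}_{y_r}$ with $0<\lambda_r\leq\delta$, where $\mathbf 1_y$ is the unit mass at $y$. We build a finite tree of height $R$. Each node carries an element of $V$, and each node other than the root also carries a point of $U$. The root carries $t$.

We process the nodes one at a time, in order of increasing height. Let $w$ be a node of height $r-1<R$ which carries $s\in V$. By induction, $s$ imitates $t$ on $D$.
\begin{itemize}
\item If $(y_r,t)$ is not low, then $w$ gets a single successor, which carries $(y_r,s)$.
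\item If $(y_r,t)$ is low, then so is $(y_r,s)$. We apply Lemma~\ref{lem:move} to $(y_r,s)$ and $\delta$, with $D$ and $E$ enlarged by \emph{all} the points of $U$ and elements of $V$ which have appeared in the tree so far. Each resulting pair is carried by one successor of $w$.
\end{itemize}

For a leaf $j$, let $s^j$ be the element of $V$ which it carries. Let $x_{j,r}$ be the point carried by its ancestor of height $r$, and put $\nu_j=\sum_r\lambda_r\mathbf 1_{x_{j,r}}$. Then (b) holds. So does (c), because $x_{j,r}$ imitates $y_r$ on $E$.

To prove (a), consider a node $w$ of height $r$ whose path from the root carries the points $x_1,\dots,x_r$, and put $m(w)=\sum_{q\leq r}\lambda_qx_q+\sum_{q>r}\lambda_qy_q$. If $r<R$, then $m(w)$ is within $\lambda_{r+1}\delta$ of the convex hull of the values of $m$ at the successors of $w$. Adding these errors over $r$ gives (a).

For (d) and (e), fix leaves $j,l$ and a height $r$. If $(y_r,t)$ is high, then $x_{j,r}=y_r$, and $(x_{j,r},s^l)$ is high by (b). Suppose now that $(y_r,t)$ is low. Let $w$ be the ancestor of $j$ of height $r-1$, so that $x_{j,r}$ was chosen when $w$ was processed.

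\emph{Case 1: $j$ and $l$ have the same ancestor of height $r$.} This ancestor carries a high pair whose first coordinate is $x_{j,r}$. Each later element of $V$ on the path to $l$ imitates its predecessor on $\{x_{j,r}\}$. Hence $(x_{j,r},s^l)$ is high.

\emph{Case 2: $w$ is not an ancestor of $l$.} Consider the last node on the path to $l$ which existed before $w$ was processed, and let $s\in V$ be the element it carries. The pair $(y_r,s)$ is low, and $x_{j,r}$ imitates $y_r$ on $\{s\}$. So $(x_{j,r},s)$ is low. The remaining nodes on the path to $l$ are not successors of $w$, so they were created after $x_{j,r}$ was chosen. The element of $V$ at each of them therefore imitates its predecessor on $\{x_{j,r}\}$. Hence $(x_{j,r},s^l)$ is low.

If $j=l$, then Case~1 always holds, and (d) follows. If $j\neq l$, only one value of $r$ is not covered by the two cases, namely the first height at which the two paths differ. Its weight is $\lambda_r\leq\delta$, and (e) follows.
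\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
Put $\eta=\eps/16$ and fix a low pair $(x_0,t^0)$. We construct increasing finite sets $\mathcal M_n\subseteq\mathcal P$ and $E_n\subseteq V$, starting from $\mathcal M_0=\{\mathbf 1_{x_0}\}$ and $E_0=\{t^0\}$.

At step $n\geq1$ we select a pair $(\mu,t)\in\mathcal M_{n-1}\times E_{n-1}$. We apply Lemma~\ref{lem:tree} to it with $\delta=2^{-n}\eta$, with $E=E_{n-1}$, and with $D$ the union of the supports of the measures in $\mathcal M_{n-1}$. We obtain $\mathcal M_n$ and $E_n$ by adding the measures $\nu_j$ and the elements $s^j$. Let $\mathcal M_\infty=\bigcup_n\mathcal M_n$ and $E_\infty=\bigcup_nE_n$. A standard bookkeeping ensures that every pair in $\mathcal M_\infty\times E_\infty$ is selected infinitely often.

By induction, we have
\begin{equation}\label{eq:bad}
\bad(\mu,t)\leq(1-2^{-n})\eta\qquad(\mu\in\mathcal M_n,\ t\in E_n).
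\end{equation}
Indeed, (b) and \eqref{eq:mono} handle an old measure with a new element of $V$. Item (c) handles a new measure with an old element, and (e) handles the case where both are new. Also, by (b) and induction, $(x_0,s)$ is low for every $s\in E_\infty$.

Let $C=\conv\{\bary(\mu)\colon\mu\in\mathcal M_\infty\}$. This is a separable convex subset of $\conv(A)$ which contains $x_0$. We show that $x_0\notin\SCD(C)$.

Let $S_1,S_2,\dots$ be slices of $C$. We choose inductively $\mu_n\in\mathcal M_\infty$ and $t^n\in E_\infty$ such that
\begin{equation}\label{eq:choice}
\bary(\mu_n)\in S_n\quad\text{and}\quad\hi(\mu_m,t^n)\geq1-\eta\quad(1\leq m\leq n).
\end{equation}
Suppose that this has been done up to $n-1$. The slice $S_n$ contains $\bary(\mu)$ for some $\mu\in\mathcal M_\infty$. Consider a step at which $(\mu,t^{n-1})$ is selected, and at which $\mu_1,\dots,\mu_{n-1}$ are already present. If this step is late enough, (a) gives an index $j$ with $\bary(\nu_j)\in S_n$. Put $\mu_n=\nu_j$ and $t^n=s^j$. Then \eqref{eq:choice} holds for $m<n$ by (b) and \eqref{eq:mono}, and for $m=n$ by (d) and \eqref{eq:bad}.

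By \eqref{eq:h} and \eqref{eq:choice}, for $m\leq n$ we have
\[
h(\bary(\mu_m),t^n)\geq(1-\eta)\eps-2\eta\geq\eps-4\eta=\tfrac34\eps,
\qquad\text{whereas}\qquad h(x_0,t^n)<\tfrac12\eps.
\]
Since $\|t^n_i\|\leq1$, every convex combination of the points $\bary(\mu_m)\in S_m$ is at distance at least $\eps/4$ from $x_0$. Hence $x_0\notin\SCD(C)$, and $C$ is not SCD by (F2).
\end{proof}

It only remains to assemble the pieces.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i)$\Rightarrow$(iv) is Proposition~\ref{prop:key}.

(iv)$\Rightarrow$(ii). By Proposition~\ref{prop:obs}(b), each point of $A$ has a local $\pi$-base of cardinality at most $\dens(A)$. The union of these families over a norm-dense subset of $A$ of cardinality at most $\dens(A)$ is a $\pi$-base of $A$.

(ii)$\Rightarrow$(i) follows from (F1) and (F2).

(iv)$\Rightarrow$(iii). We may assume that $K\subseteq B_{X^*}$. Suppose that quasi-continuity fails at $(a,f)\in A\times K$. Then there are $\eps>0$ and open neighbourhoods $U$ of $a$ in $A$ and $V$ of $f$ in $K$ such that the pairs $(x,g)$ with $|g(x)-f(a)|>3\eps$ are dense in $U\times V$. Shrinking $V$, we may assume that $|g(a)-f(a)|<\eps$ for all $g\in V$. Then those pairs satisfy $|g(x-a)|>2\eps$. So $\{(g,-g,\mathrm ig,-\mathrm ig)\colon g\in V\}$ is an obstruction for $U$ at $a$ with constant $\eps$. In the real case, we omit the last two coordinates.

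(iii)$\Rightarrow$(i). Suppose that a separable convex set $A\subseteq M$ is not SCD. By (F2) and Proposition~\ref{prop:obs}(c), it has an obstruction $K$ of order one at some point $a$, with some constant $\eps$. Fix $f\in K$ and put $V=\{g\in K\colon|g(a)-f(a)|<\eps/2\}$. Every non-empty open subset of $A\times V$ contains a pair $(x,g)$ with $|g(x)-f(a)|>\eps/2$. So quasi-continuity fails at $(a,f)$.
\end{proof}

The same tools locate a copy of $\ell_1$. Together with Proposition~\ref{prop:obs}(b), the next result reproves the theorem of \cite{AKMMS} that separable bounded sets without $\ell_1$-sequences have countable weak $\pi$-bases. It does not use the theory of Rosenthal compacta, which is described in \cite{LP} as the only known approach.

\begin{proposition}\label{prop:l1}
A bounded set $A$ which has an obstruction at some point contains a sequence equivalent to the unit vector basis of $\ell_1$.
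\end{proposition}

\begin{proof}
We keep the notation introduced above, and fix a low pair $(x_0,t^\emptyset)$. We construct points $x_n\in U$ and elements $t^\sigma\in V$, for $\sigma\in\{0,1\}^n$, with the following properties. The pair $(x_0,t^\sigma)$ is low. For $1\leq m\leq n$, the pair $(x_m,t^\sigma)$ is low if $\sigma(m)=0$ and high if $\sigma(m)=1$.

Given stage $n$, enumerate $\{0,1\}^n$ as $\sigma_1,\dots,\sigma_N$ and put $u_0=x_0$. By Lemma~\ref{lem:move}, we can choose successively high pairs $(u_j,s^j)$, for $1\leq j\leq N$, such that
\begin{itemize}
\item $u_j$ imitates $u_{j-1}$ on $\{t^{\sigma_1},\dots,t^{\sigma_N},s^1,\dots,s^{j-1}\}$;
\item $s^j$ imitates $t^{\sigma_j}$ on $\{x_0,\dots,x_n\}$.
\end{itemize}
The lemma applies because $(u_{j-1},t^{\sigma_j})$ is low. Now put $x_{n+1}=u_N$, $t^{\sigma_j0}=t^{\sigma_j}$, and $t^{\sigma_j1}=s^j$.

Taking weak$^*$ cluster points along branches and using \eqref{eq:h}, we find for every $J\subseteq\N$ a functional $f\in B_{X^*}$ with $\re f(x_m-a)\geq\eps$ for $m\in J$ and $\re f(x_m-a)\leq\eps/2$ for $m\notin J$. So $(x_m)$ has no weakly Cauchy subsequence, and Rosenthal's $\ell_1$-theorem \cite{Dor,Ros} applies.
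\end{proof}

\section{The SCD property and subspaces with a Schauder basis}\label{sec:basis}

The goal of this section is the following result.

\begin{theorem}\label{thm:basis}
If every closed subspace of $X$ with a Schauder basis is SCD, then every separable closed subspace of $X$ is SCD.
\end{theorem}

We use two classical facts. First, for every finite-dimensional subspace $E$ of $X$, there is a closed finite-codimensional subspace $W$ such that $\|e\|\leq2\|e+w\|$ for all $e\in E$ and $w\in W$. We then say that $W$ is \emph{transversal} to $E$. Second, if $X$ contains $\ell_1$, then by James's distortion theorem \cite{Jam} each closed finite-codimensional subspace of $X$ contains a sequence $(e_n)$ with
\begin{equation}\label{eq:l1}
\tfrac12\sum|c_n|\leq\Bigl\|\sum c_ne_n\Bigr\|\leq\sum|c_n|
\end{equation}
for all finitely supported scalar sequences $(c_n)$.

The next lemma supplies the blocks of the basis. Splitting one step into many small ones in order to control partial sums is an idea familiar from Pe{\l}czy\'nski's work on the bounded approximation property \cite{Pel}.

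\begin{lemma}\label{lem:block}
Let $X$ contain $\ell_1$ and let $x\in B_X$. Let $\mathcal D$ be a set of finite sequences in $B_X$ which contains the empty sequence. Suppose that, for every $s\in\mathcal D$, the point $x$ lies in the weak closure of $\{b\colon s^\frown b\in\mathcal D\}$. Let $W\subseteq X$ be a closed finite-codimensional subspace and let $0<\delta\leq1$. Then there are a non-zero finite-dimensional subspace $F\subseteq W$, having a basis with constant at most $26$, and a finite set $Z\subseteq F$, such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\dist(0,\conv Z)\leq\delta$;
\item for each $z\in Z$, the point $x+z$ is within $\delta$ of the arithmetic mean of some non-empty sequence in $\mathcal D$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an integer $R\geq2/\delta$. We build, level by level, a finite tree $\mathcal S\subseteq\mathcal D$ of height $R$, vectors $d_s$ for $\emptyset\neq s\in\mathcal S$, and closed finite-codimensional subspaces $W=W_0\supseteq W_1\supseteq\dots\supseteq W_R$.

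Suppose that level $m-1$ and $W_{m-1}$ are given. The function $b\mapsto\dist(b-x,W_{m-1})$ is weakly continuous. So, by the hypothesis and Mazur's theorem, each node $s$ of level $m-1$ has finitely many extensions $s'=s^\frown b\in\mathcal D$ for which there are $d_{s'}\in W_{m-1}$ with
\[
\|d_{s'}-(b-x)\|\leq\delta/2\quad\text{and}\quad\dist\bigl(0,\conv\{d_{s'}\}_{s'}\bigr)\leq\delta/2.
\]
These extensions form level $m$. Choose $W_m\subseteq W_{m-1}$ transversal to $\Span\{d_s\colon1\leq|s|\leq m\}$. Note that $\|d_s\|\leq3$.

Finally, choose vectors $e_s\in W_R$, for $\emptyset\neq s\in\mathcal S$, which satisfy \eqref{eq:l1}, and put $e_\emptyset=0$. Writing $s^-$ for the predecessor of $s$, define
\[
z_s=d_s+e_s-e_{s^-},\qquad F=\Span\{z_s\},\qquad
Z=\Bigl\{\frac1R\sum_{\emptyset\neq r\preceq s}z_r\colon s\in\mathcal S,\ |s|=R\Bigr\}.
\]
The element of $Z$ associated with a leaf $s$ equals $\frac1R\bigl(e_s+\sum_{\emptyset\neq r\preceq s}d_r\bigr)$. Since $\delta/2+1/R\leq\delta$, we get (b). Averaging over the leaves, with the product of the convex weights chosen at the nodes, gives (a).

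Order the vectors $z_s$ by level, and arbitrarily within each level. Let $z=\sum a_sz_s$ and write
\[
z=\sum a_sd_s+\sum c_se_s,\qquad\text{where}\quad c_s=a_s-\sum_{r^-=s}a_r,\quad\text{so that}\quad a_s=\sum_{r\succeq s}c_r.
\]
Transversality gives $\|\sum a_sd_s\|\leq2\|z\|$. Hence $\sum|c_s|\leq6\|z\|$ by \eqref{eq:l1}. In particular, the vectors $z_s$ are linearly independent.

Let $J$ be an initial segment of the order which ends in level $m$. We estimate three pieces of $\sum_{s\in J}a_sz_s$. By transversality of $W_{m-1}$,
\[
\Bigl\|\sum_{|s|<m}a_sd_s\Bigr\|\leq2\|z\|.
\]
Distinct nodes of level $m$ have no common extension, so
\[
\Bigl\|\sum_{s\in J,\,|s|=m}a_sd_s\Bigr\|\leq3\sum_{|s|=m}|a_s|\leq3\sum|c_r|\leq18\|z\|.
\]
Lastly, let $\pi(r)$ be the longest initial part of $r$ which lies in $J\cup\{\emptyset\}$. Telescoping gives
\[
\Bigl\|\sum_{s\in J}a_s(e_s-e_{s^-})\Bigr\|=\Bigl\|\sum_rc_re_{\pi(r)}\Bigr\|\leq6\|z\|.
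\]
Thus the basis constant is at most $26$.
\end{proof}

\begin{remark}\label{rem:glue}
Suppose that Lemma~\ref{lem:block} is applied infinitely many times, producing $F_n\subseteq W^{n}$. Suppose also that the subspaces $W^n$ decrease, and that $W^n$ is transversal to $F_1+\dots+F_{n-1}$. Then $(F_n)$ is a finite-dimensional decomposition of $Y=\overline{\Span}\bigcup_nF_n$ with constant at most $2$. Concatenating the bases of the spaces $F_n$, we get a Schauder basis of $Y$ with constant at most $2+4\cdot26$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
Suppose that some separable subspace of $X$ is not SCD. By (F2) and Proposition~\ref{prop:obs}(c), after translating and scaling, there is a convex set $A\subseteq B_X$ with an obstruction $K$ of order one at $0\in A$. Let $\eps$ be its constant. By Proposition~\ref{prop:l1}, $X$ contains $\ell_1$.

Call a finite set $G\subseteq A$ \emph{free} if some $f\in K$ satisfies $\re f>\eps$ on $G$. These functionals $f$ form an open subset of $K$. So, when $G$ is free, the points $b$ for which $G\cup\{b\}$ is free are dense in $A$.

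We construct spaces $F_n$ as in Remark~\ref{rem:glue}, together with a countable set $P$ of pairs $(y,x)\in Y\times A$ satisfying $\|y-x\|<\eps/2$. We start with the pair $(0,0)$. A \emph{task} consists of a pair $(y,x)$ already constructed, a free set $G$ of second coordinates of pairs already constructed, and a number $m\in\N$. We perform one task at each step, in such a way that every task is eventually performed.

To perform a task, let $\mathcal D$ be the set of sequences $(b_1,\dots,b_r)$ in $A$ such that $G\cup\{b_1,\dots,b_r\}$ is free. Apply Lemma~\ref{lem:block} to $x$ and $\mathcal D$, with
\[
\delta<\min\{1/m,\ \eps/2-\|y-x\|\}.
\]
For each $z\in Z$, let $b_z\in A$ be the mean given by (b), and add the pair $(y+z,b_z)$ to $P$. This is allowed, because $\|y+z-b_z\|\leq\|y-x\|+\delta<\eps/2$. Observe that $G\cup\{b_z\}$ is free, and that $y$ is within $1/m$ of $\conv(y+Z)$.

Let $C\subseteq Y$ be the convex hull of the first coordinates of the pairs in $P$. It is bounded and contains $0$. Given slices $S_n$ of $C$, we choose inductively $(y_n,x_n)\in P$ such that $y_n\in S_n$ and $\{x_1,\dots,x_n\}$ is free. Indeed, $S_n$ contains the first coordinate of some $(y,x)\in P$. The task given by this pair, the set $\{x_1,\dots,x_{n-1}\}$, and a large enough $m$ produces a suitable pair.

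For every $n$, there is now $f\in K$ with $\re f(y_j)>\eps/2$ for all $j\leq n$. Hence $0\notin\overline{\conv}\{y_n\colon n\in\N\}$. So $C$ is not SCD, and $Y$ is a subspace with a Schauder basis which is not SCD.
\end{proof}

\section{Applications}\label{sec:app}

We start with the solution of the problem of \cite{AKMMS} for spaces. Although the SCD property is defined through convex sets and half-spaces, it turns out not to depend on the linear structure.

\begin{corollary}\label{cor:top}
A Banach space $X$ is SCD if and only if every bounded subset of $X$ has a countable $\pi$-base for the weak topology. Consequently, if $X$ is SCD and $(B_Y,w)$ is homeomorphic to a subset of $(B_X,w)$, then $Y$ is SCD.
\end{corollary}

\begin{proof}
An SCD space is separable, so Theorem~\ref{thm:main} with $M=B_X$ provides the $\pi$-bases. Conversely, if $B_X$ has a countable $\pi$-base, then it is weakly separable, and hence $X$ is separable. So the same theorem applies. The second assertion follows, since having a countable $\pi$-base on every subset passes to topological subspaces.
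\end{proof}

In particular, every bounded subset of a separable strongly regular space has a countable weak $\pi$-base.

Next we turn to the non-separable question of \cite{LLMR}. Theorems~\ref{thm:main} and~\ref{thm:basis} show that several candidates for the definition all give the same class.

\begin{corollary}\label{cor:nonsep}
For an arbitrary Banach space $X$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item the map $(x,f)\mapsto f(x)$ is quasi-continuous on $(A,w)\times(K,w^*)$ for all bounded sets $A\subseteq X$ and $K\subseteq X^*$;
\item every bounded set $A\subseteq X$ has a weak $\pi$-base of cardinality at most $\dens(A)$;
\item every separable closed subspace of $X$ is SCD;
\item every closed subspace of $X$ with a Schauder basis is SCD.
\end{enumerate}
These conditions hold if $X$ is strongly regular, in particular if it has the RNP. They also hold if $X$ does not contain $\ell_1$, in particular if it is Asplund. They fail if $X$ has the Daugavet property.
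\end{corollary}

\begin{proof}
Only the last three sentences need a comment. Strongly regular spaces satisfy (iii) by \cite[Examples~3.2]{AKMMS}. The other two assertions follow from Theorem~\ref{thm:main}(iv), together with Proposition~\ref{prop:l1} and Example~\ref{ex:daug}, respectively.
\end{proof}

The corresponding pointwise notion is the absence of an obstruction of order one. By Proposition~\ref{prop:obs}, it holds at every SCD point, and it characterizes the SCD points of separable convex sets. By Proposition~\ref{prop:l1}, it also holds at every point of $B_{c_0(I)}$. It is still strong enough to imply the Daugavet equation, so the next result extends \cite[Theorem~6.5]{LLMR}.

\begin{theorem}\label{thm:DE}
Let $X$ have the Daugavet property and let $T\colon X\to X$ be a bounded operator. Suppose that $T(B_X)$ has points of norm arbitrarily close to $\|T\|$ at which it has no obstruction of order one. Then $T$ satisfies \eqref{DE}.
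\end{theorem}

\begin{proof}
Since \eqref{DE} passes to positive multiples of an operator, we may assume that $\|T\|=1$. Suppose that $\|\Id+T\|\leq2-4\gamma$ for some $\gamma>0$. Take any $a\in T(B_X)$ with $\|a\|>1-\gamma$, and put $K=\{f\in B_{X^*}\colon\re f(a)>1-\gamma\}$.

Let $U\subseteq T(B_X)$ and $V\subseteq K$ be non-empty and open. Example~\ref{ex:daug} gives $x\in B_X\cap T^{-1}(U)$ and $f\in V$ with $\re f(x)>1-\gamma$. Then $\re f(Tx)<1-3\gamma$, so $\re(-f)(Tx-a)>2\gamma$. Thus $-K$ is an obstruction of order one for $T(B_X)$ at $a$. As $a$ was an arbitrary point of norm greater than $1-\gamma$, this contradicts the hypothesis.
\end{proof}

Our last application is an isometric counterpart of Theorem~\ref{thm:basis}.

\begin{theorem}\label{thm:daugbasis}
Every Banach space $X$ with the Daugavet property has an infinite-dimensional closed subspace with a Schauder basis and the Daugavet property.
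\end{theorem}

\begin{proof}
By Example~\ref{ex:daug} and Proposition~\ref{prop:l1}, $X$ contains $\ell_1$. We construct spaces $F_n$ as in Remark~\ref{rem:glue}, starting from a one-dimensional $F_1$. For each $n$, fix countable norm-dense subsets of the unit ball and of the unit sphere of $F_1+\dots+F_n$. A task is a triple $(x,y,m)$, where $x$ comes from one of the former sets, $y$ from one of the latter, and $m\geq2$. As before, every task is eventually performed.

To perform a task, put $\delta=1/m$. Let $\mathcal D$ be the set of finite sequences in $B_X$ for which some $f\in B_{X^*}$ satisfies $\re f>1-\delta$ at $y$ and at all terms of the sequence. These functionals form an open subset of $B_{X^*}$, so Example~\ref{ex:daug} shows that $\mathcal D$ satisfies the hypothesis of Lemma~\ref{lem:block} at $x$. The resulting set $Z$ satisfies $\dist(x,\conv(x+Z))\leq\delta$, and
\[
\|x+z\|\leq1+\delta,\qquad\|y+x+z\|\geq2-3\delta\qquad(z\in Z).
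\]

Let $Y=\overline{\Span}\bigcup_nF_n$, which has a Schauder basis. Let $S$ be a slice of $B_Y$, and take $x\in S$ and $y\in S_Y$ from the chosen countable sets. For large $m$, one of the points $u=(x+z)/(1+\delta)$ with $z\in Z$ lies in $S$, and it satisfies $\|y+u\|\geq2-4\delta$. By norm density, $\sup_{u\in S}\|y+u\|=2$ for every $y\in S_Y$ and every slice $S$ of $B_Y$. This is the slice characterization of the Daugavet property \cite[Lemma~2.2]{KSSW}.
\end{proof}

\end{document}
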